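\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\q}{/\!\!/}
\newcommand{\one}{\mathbf 1}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\begin{center}
\LARGE\textsf{The four $c_2$ invariants agree in every dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent For every space-time dimension $D\geq3$ we attach a sum over $\FF_q$ to each of the four representations of a log-divergent Feynman integral. The four sums are divisible by $q^{\lfloor (D-1)^2/4\rfloor}$, and the quotients agree modulo $q$. For $D=4$ this is Doryn's theorem on the $c_2$ invariant without the hypothesis of duality admissibility. In that dimension we also remove the hypothesis of log-divergence from the duality theorem. Finally, we prove that the new invariants respect completion for regular graphs of every degree.
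\end{abstract}

\section*{Introduction}

Counting points over finite fields is one of the few ways to learn something about a Feynman period that is too hard to integrate. The period has four integral representations, and the arithmetic information should not depend on which one is used. This article continues the work of Brown, Schnetz and Yeats \cite{BSY} and of Doryn \cite{D1} on this question.

Let $G$ be a connected graph with $N_G$ edges, $n_G+1$ vertices and $h_G=N_G-n_G$ loops. Its graph polynomial and its dual graph polynomial are the sums over spanning trees
\[
\Psi_G=\sum_T\prod_{e\notin T}\alpha_e,\qquad \varphi_G=\sum_T\prod_{e\in T}\beta_e .
\]
In dimension $D$, with metric $Q$, the four massless integrands are those of Figure 1. The rows are related by the Schwinger trick, the left column by the Cremona transformation $\beta_e=1/\alpha_e$, and the right column by the Fourier transform.
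\[
\begin{array}{ccc}
\text{parametric: }\ \Psi_G^{-D/2}&\longleftrightarrow&\text{momentum: }\ \prod_eQ(p_e)^{-1}\\[3pt]
\updownarrow&&\updownarrow\\[3pt]
\text{dual parametric: }\ \varphi_G^{-D/2}\prod_e\beta_e^{D/2-2}&\longleftrightarrow&\text{position: }\ \prod_eQ(x_e)^{1-D/2}
\end{array}
\]
\begin{center}\textsc{Figure 1}\end{center}

For $D=4$ one counts the $\FF_q$-points of each of the four affine polar hypersurfaces, divides by $q^2$ and reduces modulo $q$. This gives $c_2(G)_q$ (see \cite{S1}, \cite{BS}), $c_2^{mom}(G)_q$, $c_2^{dual}(G)_q$ and $c_2^{pos}(G)_q$. For $N_G=2h_G\geq6$ the first two agree by \cite{BSY} and the last two by \cite{D1}. The equality in the left column was conjectured for primitive graphs in \cite{S1}. Doryn proved it under a divisibility condition on the subquotients of $G$, which he called duality admissibility.

\begin{theorem}[Doryn \cite{D1}]\label{doryn}
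If $N_G=2h_G\geq6$ and $G$ is duality admissible, then the four $c_2$ invariants of $G$ are equal.
\end{theorem}

He conjectured that the condition always holds. He verified it for planar graphs in \cite{D1} and up to 18 loops in \cite{D2}. Panzer and Yeats \cite[Section 5.3]{PY} record the duality of $c_2$ for general graphs and regular matroids as open.

We show that Theorem \ref{doryn} needs no admissibility and belongs to a series of theorems, one for each $D\geq3$. Write $D=2k+\tau$ with $\tau\in\{0,1\}$, and $\FF=\FF_q$. For even $D$, let $q$ be any prime power and put $\chi(t)=1$ for $t\neq0$, $\chi(0)=0$. For odd $D$, let $q$ be odd and let $\chi$ be the quadratic character. Put
\[
Q(x)=x^1x^2+\dots+x^{2k-1}x^{2k}+\tau\,(x^D)^2,\qquad \rho_D=\lfloor (D-1)^2/4\rfloor .
\]

We work with a \emph{configuration}, that is, a subspace $W\subset\FF^E$, and write $N=|E|$ and $r=\dim W$. If $\pi_B$ are the Pl\"ucker coordinates of a basis of $W$, put
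\[
\Psi_W(\alpha)=\sum_{|B|=r}\pi_B^2\prod_{e\in B}\alpha_e,\qquad
\widetilde\varphi_W(\beta,\gamma)=\sum_{|B|=r}\pi_B^2\prod_{e\in B}\gamma_e\prod_{e\notin B}\beta_e .
\]
For the cycle space of $G$ we have $r=h_G$, $\Psi_W=\Psi_G$ and $\widetilde\varphi_W(\beta,1)=\varphi_G$. For the cut space, which is its orthogonal complement, we have $r=n_G$ and the two polynomials change places. We call $W$ \emph{log-divergent in dimension $D$} if $2N=Dr$. A point $p\in W^D$ has a component $p_e\in\FF^D$ for each $e\in E$. The sums belonging to Figure 1 are
\begin{align*}
\Phi^{par}(W)&=\sum_{\alpha\in\FF^E}\chi\big((-1)^{\lfloor r/2\rfloor}\Psi_W(\alpha)\big),\\
\Phi^{mom}(W)&=(-1)^N\,\#\Big\{p\in W^D:\ \prod_eQ(p_e)\neq0\Big\},\\
\Phi^{dual}(W)&=\sum_{(\beta:\gamma)\in\PP^1(\FF)^E}\chi\Big((-1)^{\lfloor r/2\rfloor}\,\widetilde\varphi_W(\beta,\gamma)\prod_e\beta_e^{\tau}\Big),\\
\Phi^{pos}(W)&=q^{(2-\lceil D/2\rceil)N}\sum_{x\in(W^\perp)^D}\ \prod_e\Delta(x_e).
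\end{align*}
Here $0^0=1$, and the propagator is
\[
\Delta(x)=(-1)^{D+1}\chi(Q(x))\quad\text{for }x\neq0,\qquad \Delta(0)=q^{\lfloor (D-1)/2\rfloor}.
\]
Its value at the origin comes from the Fourier transform (Lemma \ref{fourier}). We write $\Phi_0^{dual}$ for the third sum without the points at infinity, so that all $\gamma_e=1$. We write $\Phi_0^{pos}$ for the fourth sum with $\Delta(0)$ replaced by $0$. Our main result is the following.

\begin{theorem}\label{main}
Let $D\geq3$, and let $W$ be log-divergent in dimension $D$ with $r\geq D-1$.
\begin{enumerate}
\item[\textbf{i).}] The four sums are divisible by $q^{\rho_D}$, and
\[
\Phi^{par}(W)\equiv\Phi^{mom}(W)\equiv\Phi^{dual}(W)\equiv\Phi^{pos}(W)\mod q^{\rho_D+1}.
\]
\item[\textbf{ii).}] For $D=3$ and $D=4$ the same holds with $\Phi_0^{dual}$ and $\Phi_0^{pos}$ in place of $\Phi^{dual}$ and $\Phi^{pos}$.
\end{enumerate}
\end{theorem}

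The four representations therefore define a single invariant
\[
c^{[D]}(W)_q:=-\Phi^{par}(W)/q^{\rho_D}\mod q .
\]
We denote it by $c^{[D]}(G)_q$ for the cycle space of $G$, and by $c_*^{[D]}(G)_q$ for the cut space. For $D=4$ the sums in (ii) count the complements of the four polar hypersurfaces. So $c^{[4]}=c_2$, and Theorem \ref{doryn} holds for every graph with $N_G=2h_G\geq6$. The invariant $c^{[3]}$ applies to the log-divergent graphs of $\phi^6$ theory. The invariant $c_*^{[D]}$ applies to a $D$-regular graph with one vertex removed, so $c_*^{[3]}$ applies to $\phi^3$ theory.

The exponent $\rho_D$ is optimal for every $D$ (Remark \ref{sharp}). For even $D$, Ax's theorem \cite{Ax} gives only the exponent $D/2-1$ for $\Phi^{par}$. The range in (ii) is optimal too, since (ii) is false for every $D\geq5$ (Proposition \ref{fails}).

In dimension four the duality extends to graphs that are not log-divergent.

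\begin{theorem}\label{allgraphs}
Let $G$ be any connected graph and $q$ any prime power. Then
\begin{align*}
c_2(G)_q&=(-1)^{h_G-n_G}\sum_{|I|=h_G-n_G}c_2^{dual}(G\backslash I)_q&&\text{if }n_G\geq3,\\
c_2^{dual}(G)_q&=(-1)^{n_G-h_G}\sum_{|J|=n_G-h_G}c_2(G\q J)_q&&\text{if }h_G\geq3.
\end{align*}
Here $I$ runs over sets of edges whose deletion leaves $G$ connected, and $J$ runs over forests.
\end{theorem}

All the graphs on the right are log-divergent. For $h_G<n_G$ the first sum is empty, and we recover a vanishing theorem of \cite{BS}.

Invariants of different dimensions are linked through the cone $C\Gamma$ of a graph $\Gamma$, obtained by joining a new vertex once to every vertex of $\Gamma$.

\begin{theorem}\label{completion}
Let $D\geq3$ and let $\Gamma$ be a $D$-regular graph with $m\geq D+1$ vertices and no self-loops. Then for every vertex $v$
\[
c_*^{[D]}(\Gamma-v)_q=(-1)^{D+m}\,c_*^{[D+2]}(C\Gamma)_q ,
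\]
where the left side is read as $0$ if $\Gamma-v$ is disconnected. In particular, the left side does not depend on $v$.
\end{theorem}

For $D=4$ the last statement is the completion conjecture \cite[Conjecture 4]{BS}, which Panzer and Yeats \cite{PY} proved for prime $q$. All our results concern point counts. We make no claim about the Grothendieck ring, or about the conjecture that the period determines $c_2$.

Section 1 collects standard facts. Section 2 proves the divisibility theorem for symmetric determinants on which everything else rests. Section 3 treats momentum and position space. Section 4 completes the proofs of Theorems \ref{main} and \ref{allgraphs} and also proves Doryn's conjecture. Section 5 proves Theorem \ref{completion}.

Several tools come from earlier work. The Schwinger trick for point counts is from \cite{BSY}. Comparing $\Psi_G$ and $\varphi_G$ by inclusion-exclusion goes back to \cite{St} and is central in \cite{S1} and \cite{D1}. Sums of quadratic characters were brought into the study of $c_2$ in \cite{S2}. Counting forms together with subspaces of their radicals is a technique of \cite{BB}. Lemma \ref{moments} is close in spirit to the MacWilliams identities for rank distributions in \cite{DG} and \cite{Sm}, although we prove it directly.

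\section{Configuration polynomials and families of forms}

For $I\subset E$ put $W\backslash I=\{w\in W: w_e=0\text{ for }e\in I\}\subset\FF^{E\backslash I}$. Its dimension is at least $r-|I|$, and we call $I$ \emph{independent} if equality holds. For the cycle space of $G$ this means that $G\backslash I$ is connected, and then $W\backslash I$ is the cycle space of $G\backslash I$. For the cut space it means that $I$ is a forest, and then $W\backslash I$ is the cut space of $G\q I$. The next lemma is well known, see \cite{BEK}, \cite{Pa}.

\begin{lemma}\label{config}
\begin{enumerate}
\item[\textbf{i).}] $\Psi_W$ is the determinant of the form $M_W(\alpha)(w,w')=\sum_e\alpha_ew_ew'_e$ on $W$.
\item[\textbf{ii).}] $\widetilde\varphi_{W^\perp}(\beta,\gamma)$ is a non-zero multiple of $\widetilde\varphi_W(\gamma,\beta)$.
\item[\textbf{iii).}] The coefficient of $\prod_{e\in I}\alpha_e$ in $\Psi_W$ is a non-zero multiple of $\Psi_{W\backslash I}$ if $I$ is independent, and is zero otherwise.
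\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the Cauchy--Binet formula. Part (ii) holds because complementary Pl\"ucker coordinates of $W$ and $W^\perp$ agree up to signs and a common factor. For (iii), compute the $\pi_B$ with $B\supset I$ in a basis of $W$ that extends a basis of $W\backslash I$.
\end{proof}

Our proofs leave the class of configurations, so we need a wider notion. We speak of the \emph{even case} and the \emph{odd case} according to the parity of $D$, and put $d_0=2$ and $d_0=1$ respectively. The letter $d$ always denotes a positive integer of the same parity as $d_0$. Note that
\[
\rho_1=\rho_2=0,\qquad\rho_{d+2}=\rho_d+d,\qquad \rho_{d_0+2j}=j(j-1+d_0).
\]

\begin{definition}
A \emph{family of type $(N,r)$} is a linear map $\alpha\mapsto M(\alpha)$, not necessarily injective, from an $N$-dimensional space to the symmetric bilinear forms on an $r$-dimensional space $W$. Let $c(\alpha)$ be the corank of $M(\alpha)$. In the even case put $\sigma(\alpha)=1$. In the odd case put $\sigma(\alpha)=\chi((-1)^s\disc M(\alpha))$ if $M(\alpha)$ has rank $2s$, and $\sigma(\alpha)=0$ if the rank is odd. Here $\disc$ is the determinant of the form induced on $W$ modulo the radical. Define
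\[
\Phi(M)=\sum_{c(\alpha)=0}\sigma(\alpha),\qquad
S_d^i(M)=\sum_{c(\alpha)\equiv i\ (2)}\sigma(\alpha)\,q^{d\,c(\alpha)/2},\qquad S_d=S_d^0+S_d^1 .
\]
For a subspace $U\subset W$, let $M_U$ be the family on $W/U$ whose parameters are the $\alpha$ with $U$ in the radical of $M(\alpha)$.
\end{definition}

If $\dim U=j$, then $M_U$ has at least $N-jr+\binom j2$ parameters. In the odd case with $r$ odd we have $\Phi(M)=0$. In all other cases $\Phi(M_W)=\Phi^{par}(W)$ by Lemma \ref{config}.

Fix a non-trivial additive character $\psi$ of $\FF$. In the odd case put $g=\sum_t\psi(t^2)$, so that $g^2=\chi(-1)q$. A symmetric bilinear form $B$ of corank $c$ on $W$ has the classical Gauss sums
\begin{gather}
\sum_{x,y\in W}\psi(B(x,y))=q^{r+c},\qquad
\sum_{x\in W\otimes\FF_{q^2}}\psi(B(x,\bar x))=(-q)^{r+c},\label{gauss2}\\
\sum_{x\in W}\psi(B(x,x))=q^{c}g^{r-c}\chi(\disc B)\qquad\text{(odd case)}.\label{gauss1}
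\end{gather}
The second formula follows, in any characteristic, by diagonalizing the Hermitian form $B(x,\bar y)$ and using $\sum_{t\in\FF_{q^2}}\psi(t\bar t)=-q$. For $B=M(\alpha)$ of even rank, \eqref{gauss1} equals $\sigma(\alpha)q^{(r+c)/2}$. For odd rank it changes sign when $\alpha$ is multiplied by a non-square. So forms of odd rank cancel whenever we sum \eqref{gauss1} over $\alpha$ with a weight that depends only on $c(\alpha)$.

\section{$\Phi(M)$ modulo powers of $q$}

In this section $M$ is a family of type $(N,r)$. Put
\[
\nu_d=N-\frac{dr}2+\rho_d,\qquad \mu_D=\min_{d\leq D}\nu_d .
\]
The $\nu_d$ differ from each other by integers. A congruence modulo $q^s$ means that the difference lies in $q^s\ZZ$, even if $s$ is negative or a half-integer.

\begin{lemma}\label{moments}
For every $D\geq1$, both $S_D^0(M)$ and $S_D^1(M)$ lie in $q^{\mu_D}\ZZ$.
\end{lemma}
\begin{proof}
Let $Z^0$ be the number of $x\in W$ with $M(\alpha)(x,x)=0$ for all $\alpha$. In the odd case, summing \eqref{gauss1} over $\alpha$ gives $q^NZ^0=q^{r/2}S_1$. One of $S_1^0$, $S_1^1$ is zero, so this settles $D=1$.

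In the even case, summing \eqref{gauss2} over $\alpha$ gives
\[
q^NZ^+=q^r(S_2^0+S_2^1),\qquad q^NZ^-=(-q)^r(S_2^0-S_2^1).
\]
Here $Z^+$ counts the common zeros of all $M(\alpha)(x,y)$, and $Z^-$ those of all $M(\alpha)(x,\bar x)$. The involutions $(x,y)\mapsto(y,x)$ and $x\mapsto\bar x$ of these two sets each have $Z^0$ fixed points. Hence $Z^+\equiv Z^-\bmod2$, and $S_2^i=q^{N-r}(Z^+\pm Z^-)/2$ lies in $q^{N-r}\ZZ$. This settles $D=2$.

Now let $D=d_0+2l$. There are $q^{l\,c(\alpha)}$ linear maps from $\FF^l$ to the radical of $M(\alpha)$. The number with a given image $U$ of dimension $j$ is $a_j=\prod_{0\leq t<j}(q^l-q^t)$, which is divisible by $q^{\binom j2}$. Sorting the maps by their image, we get
\[
S_D^i(M)=\sum_{j=0}^{l}\ \sum_{\dim U=j}a_j\,q^{d_0j/2}\,S_{d_0}^{i-j}(M_U).
\]
By the two cases already proved, a term with $\dim U=j$ lies in $q^s\ZZ$ for
\[
s=\binom j2+\frac{d_0j}2+N-jr+\binom j2-\frac{d_0(r-j)}2=\nu_{d_0+2j}.\qedhere
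\]
\end{proof}

\begin{theorem}\label{div}
For every $D\geq1$ one has $\Phi(M)\equiv0\bmod q^{\min(\mu_D,\,\rho_{D+2})}$.
\end{theorem}
\begin{proof}
In the odd case we may assume that $r$ is even. Write $D=d_0+2l$ and, for even $c$, put
\[
P(c)=q^{d_0c/2}\prod_{i=1}^{l}(q^c-q^{2i}).
\]
Then $P(0)\equiv1\bmod q$, and $P(c)=0$ for $2\leq c\leq2l$. For $c\geq2l+2$ the number $P(c)$ is divisible by $q^{d_0(l+1)+l(l+1)}=q^{\rho_{D+2}}$. Sum $\sigma(\alpha)P(c(\alpha))$ over all $\alpha$ of even corank and expand the product. This gives integers $b_d$ such that
\begin{equation}\label{interp}
P(0)\,\Phi(M)\equiv S_D^0+\sum_{d<D}b_dS_d^0\mod q^{\rho_{D+2}}.
\end{equation}
Now apply Lemma \ref{moments}.
\end{proof}

\begin{corollary}\label{range}
Let $D\geq3$ and $r\geq D-1$, with $r$ even in the odd case. Put $\omega=N-Dr/2$.
\begin{enumerate}
\item[\textbf{i).}] If $\omega\geq0$, then $\Phi(M)\equiv0\bmod q^{\rho_D+\min(\omega,D)}$.
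\item[\textbf{ii).}] If $\omega<0$, then $\Phi(M)\equiv0\bmod q^{\rho_D+\omega+1}$.
\item[\textbf{iii).}] If $\omega\leq0$, then $S_D(M)\equiv\Phi(M)\bmod q^{\rho_D+\omega+1}$.
\end{enumerate}
In particular, $q^{\rho_D}$ divides $\Phi(M)$ whenever $\omega\geq-1$.
\end{corollary}
\begin{proof}
For $3\leq d\leq D$ we have $\nu_{d-2}-\nu_d=r-d+2\geq1$. Therefore
\begin{equation}\label{mu}
\mu_D=\rho_D+\omega,\qquad\mu_{D-2}\geq\rho_D+\omega+1 .
\end{equation}
Part (i) is Theorem \ref{div} for $D$, and (ii) follows from Theorem \ref{div} for $D-2$.

Let $\omega\leq0$. Since $P(0)\equiv1\bmod q$ and $\Phi(M)\in q^{\rho_D+\omega}\ZZ$, formulas \eqref{interp} and \eqref{mu} give $S_D^0\equiv\Phi(M)\bmod q^{\rho_D+\omega+1}$. In the odd case $S_D^1=0$. In the even case $D=2k$, the number $q^c\prod_{i=1}^{k-1}(q^c-q^{2i-1})$ is divisible by $q^{k^2}$ for every odd $c$, and $k^2>\rho_D$. Summing it over the $\alpha$ of odd corank shows that, modulo $q^{\rho_D+1}$, $S_D^1$ is an integer combination of the $S_d^1$ with $d<D$. By Lemma \ref{moments} and \eqref{mu}, $S_D^1\equiv0\bmod q^{\rho_D+\omega+1}$.
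\end{proof}

The same method identifies the leading coefficient geometrically.

\begin{proposition}\label{corank}
Let $D=2k+\tau\geq3$, $r\geq D-1$ and $2N=Dr$. Then, modulo $q$,
\[
(-1)^k\,\frac{\Phi(M)}{q^{\rho_D}}\equiv
\begin{cases}\#\{\alpha:c(\alpha)\geq D-1\},&D\text{ even},\\[2pt]
\sum_{c(\alpha)=D-1}\sigma(\alpha),&D\text{ odd}.\end{cases}
\]
\end{proposition}
\begin{proof}
For even $D$ put $R(c)=\prod_{i=1}^{k-1}(q^{2\lceil c/2\rceil}-q^{2i})$. For odd $D$ only even $c$ matter, and we put $R(c)=q^{c/2}\prod_{i=1}^{k-1}(q^c-q^{2i})$. In both cases $\sum_\alpha\sigma(\alpha)R(c(\alpha))$ is an integer combination of $q^N$ and the $S_d^i$ with $d<D$. It vanishes modulo $q^{\rho_D+1}$, by \eqref{mu} and because $N>\rho_D$.

We have $R(0)\equiv1\bmod q$, and $R(c)=0$ for $0<c<D-1$. For $c\geq D-1$ we have $R(c)\equiv(-1)^{k-1}q^{\rho_D}\bmod q^{\rho_D+1}$, except that $R(c)\equiv0$ when $D$ is odd and $c>D-1$. The statement follows.
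\end{proof}

\begin{remark}\label{sharp}
For the cut space of the complete graph $K_D$, the map $M_W$ is an isomorphism onto the symmetric matrices of size $D-1$. Only $\alpha=0$ has corank $D-1$, so $c_*^{[D]}(K_D)_q=(-1)^{k+1}$. Hence $\rho_D$ cannot be increased for any $D$ or $q$.

For $D\geq6$ it is the cut spaces that give non-zero invariants of graphs. Indeed, a graph with $2N_G=Dh_G$ then has a vertex of degree at most $2$. The map $M_W$ of its cycle space has a kernel, so $\Phi(M_W)=q\Phi(M')$ for a family $M'$ with $\omega=-1$. Thus $c^{[D]}(G)_q=0$.
\end{remark}

In \cite[Section 4]{BSY} the class of the singular locus of $X_G=\{\Psi_G=0\}$ is shown to be divisible by the class of the affine line, and divisibility by its square is predicted. For point counts this now follows.

\begin{corollary}
If $n_G\geq3$, then $q^2$ divides $\#\Sing(X_G)(\FF_q)$.
\end{corollary}
\begin{proof}
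By \cite[Section 3]{BSY}, the singular locus is the set where the form $M_W(\alpha)$ on the cycle space has corank at least $2$. Take $D=2$, so that $\mu_2=n_G\geq3$. The number of $\alpha$ of corank $0$ is divisible by $q^2$ by Theorem \ref{div}. So is the number of corank $1$, because $q^3$ divides $S_2^1$. So is the total number $q^{N_G}$.
\end{proof}

\section{The invariant in momentum and position space}

Let $W$ be a configuration, with $r$ even in the odd case. For $I\subset E$, let $M_W|I$ be the family of type $(|I|,r)$ obtained by setting $\alpha_e=0$ for $e\notin I$. Let $Z_I(W)$ be the number of $p\in W^D$ with $Q(p_e)=0$ for all $e\in I$, and put $Z(W)=Z_E(W)$. For $p=(p^1,\dots,p^D)$ and $B=M_W(\alpha)$ we have
\[
\sum_e\alpha_eQ(p_e)=B(p^1,p^2)+\dots+B(p^{2k-1},p^{2k})+\tau B(p^D,p^D).
\]
Apply $\psi$ and sum over $p$ and over $\alpha\in\FF^I$. By \eqref{gauss2} and \eqref{gauss1} we obtain the Schwinger trick
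\begin{equation}\label{schwinger}
Z_I(W)=q^{Dr/2-|I|}\,S_D(M_W|I).
\end{equation}

\begin{proposition}\label{mom}
Under the hypotheses of Theorem \ref{main}, $q^{\rho_D}$ divides $\Phi^{par}(W)$, and
\[
\Phi^{mom}(W)\equiv Z(W)\equiv\Phi^{par}(W)\mod q^{\rho_D+1}.
\]
\end{proposition}
\begin{proof}
The divisibility is Corollary \ref{range}(i). The family $M_W|I$ has $\omega=|I|-N\leq0$. By \eqref{schwinger} and Corollary \ref{range}(iii),
\[
Z_I(W)\equiv q^{-\omega}\,\Phi(M_W|I)\mod q^{\rho_D+1}.
\]
For $I\neq E$ this is zero by Corollary \ref{range}(ii). By inclusion-exclusion, $\Phi^{mom}(W)=\sum_I(-1)^{N-|I|}Z_I(W)$.
\end{proof}

Let $\langle x,p\rangle=Q(x+p)-Q(x)-Q(p)$. This pairing on $\FF^D$ is non-degenerate. Let $\delta$ be the indicator function of $0\in\FF^D$, and put
\[
F=\one_{Q=0}+(1-\tau)(q^{k-1}-q^k)\,\delta .
\]

\begin{lemma}\label{fourier}
One has $\sum_pF(p)\psi(\langle x,p\rangle)=q^k\Delta(x)$. Consequently, for every configuration,
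\begin{equation}\label{poisson}
\sum_{x\in(W^\perp)^D}\prod_e\Delta(x_e)=q^{D(N-r)-kN}\sum_{p\in W^D}\prod_eF(p_e).
\end{equation}
\end{lemma}
\begin{proof}
Write $\one_{Q=0}=q^{-1}\sum_{a\in\FF}\psi(aQ)$ and complete the square. The Fourier transform of $\one_{Q=0}$ is then
\[
q^{D-1}\delta(x)+q^{k-1}\sum_{a\neq0}\big(\chi(a)g\big)^{\tau}\,\psi(-Q(x)/a),
\]
where the factor $(\chi(a)g)^\tau$ is absent for even $D$. For odd $D$ the sum over $a$ is $g^2\chi(-Q(x))=q\chi(Q(x))$, as required. For even $D$ it is $q-1-q\chi(Q(x))$. Adding the constant $q^{k-1}-q^k$ then gives $q^{2k-1}\delta-q^k\chi(Q)=q^k\Delta$.

Formula \eqref{poisson} is Poisson summation, since $W^D$ is the annihilator of $(W^\perp)^D$ under $\sum_e\langle x_e,p_e\rangle$.
\end{proof}

For $D=2k$ and $W$ as in Theorem \ref{main}, we shall twice use the inequality
\begin{equation}\label{ineq}
(k-1-t)\,i+tr+\rho_{D-2t}\geq\rho_D+1\qquad(i\geq1,\ \ 0\leq t\leq k-1).
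\end{equation}
For $t=0$ it holds because $k\geq2$. For $t\geq1$ it follows from \eqref{mu}, since $tr+\rho_{D-2t}=\nu_{D-2t}$.

\begin{proposition}\label{pos}
Under the hypotheses of Theorem \ref{main},
\[
\Phi^{pos}(W)\equiv Z(W)\mod q^{\rho_D+1}.
\]
\end{proposition}
\begin{proof}
Since $Dr=2N$, formula \eqref{poisson} says that $\Phi^{pos}(W)=\sum_p\prod_eF(p_e)$. For odd $D$ this is $Z(W)$. For even $D$ it is
\[
\sum_{I\subset E}(q^{k-1}-q^k)^{|I|}\,Z(W\backslash I).
\]
Let $|I|=i\geq1$ and $r'=\dim W\backslash I\geq r-i$. By \eqref{schwinger} and Lemma \ref{moments}, $Z(W\backslash I)$ is divisible by $q^s$ with $s=\min_{0\leq t\leq k-1}(tr'+\rho_{D-2t})$. Since $(k-1)i+s\geq\rho_D+1$ by \eqref{ineq}, only $I=\emptyset$ contributes.
\end{proof}

In dimension three the value $\Delta(0)$ can be ignored.

\begin{lemma}\label{three}
Let $D=3$.
\begin{enumerate}
\item[\textbf{i).}] For any subspace $Y\subset\FF^E$ and any non-empty $K\subset E$, the sum $\sum_{x\in Y^3}\prod_{e\in K}\chi(Q(x_e))$ is divisible by $q$.
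\item[\textbf{ii).}] If $2N=3r$ and $r\geq2$, then $\Phi_0^{pos}(W)\equiv\Phi^{pos}(W)\bmod q^2$.
\item[\textbf{iii).}] If $2N<3r$ and $r$ is even, then $\Phi^{par}(W)\equiv0\bmod q^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The additive group of $\FF$ acts on $Y^3$ by
\[
t\cdot(x^1,x^2,x^3)=(x^1,\ x^2-2tx^3-t^2x^1,\ x^3+tx^1),
\]
and it preserves every $Q(x_e)$. The action is free outside the set $x^1=x^3=0$, and on that set the summand is zero. This proves (i).

Substitute $\Delta=\chi(Q)+q\delta$ in the left side of \eqref{poisson}. It becomes $\sum_{J\subset E}q^{|J|}\Sigma_J$, where $\Sigma_J$ is the sum in (i) for $K=E\backslash J$ and $Y=\{y\in W^\perp:y_e=0\text{ for }e\in J\}$. For $N\geq2$, part (i) shows that this is divisible by $q$ and congruent to $\Sigma_\emptyset$ modulo $q^2$. This proves (ii).

In (iii) we have $N\geq r\geq2$. By \eqref{schwinger} and \eqref{poisson}, $S_3(M_W)$ is $q^{3r/2-N}$ times the left side of \eqref{poisson}, so it is divisible by $q^2$. Only even coranks contribute to $S_3$, hence $S_3(M_W)\equiv\Phi^{par}(W)\bmod q^3$.
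\end{proof}

\section{The invariant respects dualization}

In the even case, decompose $\PP^1(\FF)^E$ according to the set $I$ of those $e$ with $\beta_e=0$. Lemma \ref{config} gives, for every configuration,
\begin{equation}\label{strata}
\Phi^{dual}(W)=\sum_{I\text{ independent}}\Phi^{par}(W\backslash I),
\end{equation}
and also
\begin{equation}\label{selfdual}
\Phi^{dual}(W)=\Phi^{dual}(W^\perp),\qquad\Phi_0^{dual}(W)=\Phi^{par}(W^\perp).
\end{equation}

In the odd case only points with all $\beta_e\neq0$ contribute. We may then normalize $(\beta_e:\gamma_e)=(1:\alpha_e)$. Thus $\Phi^{dual}(W)=\Phi^{par}(W)$, and $\Phi_0^{dual}(W)$ is the part of this sum in which all $\alpha_e\neq0$.

\begin{proposition}\label{torus}
In the odd case, every configuration of even dimension $r\geq2$ satisfies
\[
\Phi_0^{dual}(W)\equiv(-1)^{N-3r/2}\sum_{|I|=3r/2}\Phi(M_W|I)\mod q^2 .
\]
\end{proposition}
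\begin{proof}
By inclusion-exclusion, $\Phi_0^{dual}(W)=\sum_I(-1)^{N-|I|}\Phi(M_W|I)$. The terms with $|I|>3r/2$ vanish modulo $q^2$ by Corollary \ref{range}(i) for $D=3$. Let $|I|<3r/2$. If the projection $W\to\FF^I$ has a kernel, then all forms of $M_W|I$ are degenerate. Otherwise $M_W|I$ is the family of the image of $W$, and Lemma \ref{three}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Propositions \ref{mom} and \ref{pos}, it remains to compare $\Phi^{dual}$ with $\Phi^{par}$ for $D=2k$. Let $I$ be independent with $|I|=i\geq1$. The family of $W\backslash I$ has type $(kr-i,\,r-i)$, so its number $\nu_{D-2t}$ is the left side of \eqref{ineq}. By Theorem \ref{div}, $q^{\rho_D+1}$ divides $\Phi^{par}(W\backslash I)$. Only $I=\emptyset$ remains in \eqref{strata}.

(ii) For $D=3$ use Lemma \ref{three}(ii) and Proposition \ref{torus}, in which the only term is $I=E$. For $D=4$ the configuration $W^\perp$ satisfies the same hypotheses as $W$. We have $\Phi_0^{dual}(W)=\Phi^{par}(W^\perp)$ and $\Phi_0^{pos}(W)=\Phi^{mom}(W^\perp)$. By (i), both are congruent to $\Phi^{dual}(W^\perp)$, which equals $\Phi^{dual}(W)$.
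\end{proof}

We now drop log-divergence. In the even case, Theorem \ref{div} for $D=4$ shows that $\Phi^{par}(W)$ is divisible by $q^{\min(n,\,n-r+2,\,6)}$, where $n=N-r$ is the codimension of $W$. In particular,
\begin{equation}\label{vanish}
\Phi^{par}(W)\equiv0\mod q^3\qquad\text{if }n\geq3\text{ and }n>r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{allgraphs}]
Let $W$ have codimension $n\geq3$. For independent $I$ the configuration $W\backslash I$ has the same codimension. So \eqref{strata} and \eqref{vanish} give $\Phi^{dual}(W)\equiv0\bmod q^3$ if $r<n$. If $r>n$, the same argument applies to $W^\perp$, and \eqref{selfdual} gives the same conclusion. If $r=n$, then $\Phi^{dual}(W)\equiv\Phi_0^{dual}(W)\bmod q^3$ by Theorem \ref{main}.

Subsets of independent sets are independent, so we can apply M\"obius inversion to \eqref{strata}. Using the three cases above for each $W\backslash I$, we get
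\[
\Phi^{par}(W)=\sum_{I}(-1)^{|I|}\,\Phi^{dual}(W\backslash I)\equiv(-1)^{r-n}\sum_{|I|=r-n}\Phi_0^{dual}(W\backslash I)\mod q^3,
\]
where $I$ runs over independent sets. Each term counts the complement of a hypersurface in an affine space of dimension at least $3$. The cycle space of $G$ therefore gives the first formula, and the cut space gives the second.
\end{proof}

We have not used duality admissibility, but it follows at once. For disjoint sets of edges $I$ and $J$, let $\varphi^J_I$ be the coefficient of $\prod_{e\in J}\beta_e$ in $\varphi_G$ after setting $\beta_e=0$ for $e\in I$. It is a polynomial in the remaining variables. For $|J|>n_G$ it vanishes identically, and such terms are discarded in \cite{D1}.

\begin{corollary}[Conjecture 4 of \cite{D1}]
Every connected graph with $N_G=2h_G\geq6$ is duality admissible. That is, $q^3$ divides the number of zeros of $\varphi_I^J$ whenever $|I|<|J|\leq n_G$ and $|I|\leq n_G-3$.
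\end{corollary}
\begin{proof}
There are at least three variables, so we may assume $\varphi_I^J\neq0$. Then $\varphi_I^J=\Psi_W$ for the cut space $W$ of $G\backslash I\q J$. This space has dimension $n_G-|J|$ and codimension $n_G-|I|$, so \eqref{vanish} applies.
\end{proof}

Above dimension four the points at infinity cannot be omitted.

\begin{proposition}\label{fails}
For every $D\geq5$ there is a graph with $2N_G=Dh_G$ and $h_G\geq D-1$ whose cycle space satisfies $\Phi_0^{dual}(W)\not\equiv0\bmod q^3$ in all but finitely many characteristics. Since $\rho_D\geq4$, Theorem \ref{main}(ii) fails for this $D$.
\end{proposition}
\begin{proof}
Let $D'\in\{3,4\}$ have the parity of $D$. We first find a graph $H$ with $2N_H=D'h_H$, $h_H\geq D-1$ and $c^{[D']}(H)_q=\pm1$. For $D'=4$ take a wheel, for which $c_2=-1$ by \cite{BS}.

For $D'=3$ start with three parallel edges, where $c^{[3]}=1$ by Proposition \ref{corank}. Replace an edge by two double edges in series. This adds three edges and two loops. In $\Phi_0^{pos}$ it replaces one factor $\chi(Q(x))$ by
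\[
\#\{y\in\FF^3:Q(y)\neq0,\ Q(x-y)\neq0\}=-\chi(Q(x))+q(q-1)^2+q(q-1)\delta(x).
\]
Indeed, the cones $Q(y)=0$ and $Q(x-y)=0$ have $q^2$ points each. They meet in an affine conic with $q-\chi(Q(x))$ points if $Q(x)\neq0$, and in a line if $Q(x)=0$ and $x\neq0$. By Lemma \ref{three}(i), the last two terms contribute $0$ modulo $q^2$. So the replacement changes the sign of $c^{[3]}$, and repeating it gives $H$.

Now let $G$ be obtained by subdividing one edge of $H$ into $s+1$ edges, where $s=(D-D')h_H/2$. Then $2N_G=Dh_G$. By Theorem \ref{allgraphs} or Proposition \ref{torus},
\[
\Phi_0^{dual}(W)\equiv\pm\sum_{|I|=N_H}\Phi(M_W|I)\mod q^{\rho_{D'}+1}.
\]
If $I$ contains two of the new edges, their parameters enter only through their sum. Then $\Phi(M_W|I)=q\Phi(M')$ for a family $M'$ with $\omega=-1$ in dimension $D'$, and the term vanishes by Corollary \ref{range}. Each of the other $s+1$ sets $I$ gives the family of $H$. Hence $\Phi_0^{dual}(W)\equiv\pm(s+1)q^{\rho_{D'}}\bmod q^{\rho_{D'}+1}$, and $\rho_{D'}\leq2$.
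\end{proof}

\section{The invariant respects completion}

We need to know what happens when a row and a column are added to a family. For the space of all symmetric matrices this is the classical recursion of \cite{Mac}.

\begin{lemma}\label{border}
Let $M'$ be a family on $W'$, and let $\lambda$ be a linear map from $\FF^b$ to the dual space of $W'$. Let $M$ be the family
\[
M(\alpha,y,t)=\begin{pmatrix}M'(\alpha)&\lambda(y)\\ \lambda(y)^T&t\end{pmatrix},\qquad y\in\FF^b,\ t\in\FF,
\]
on $W'\oplus\FF$. Then
\[
\Phi(M)=(q-1)\,q^b\Big(\Phi(M')+\sum_z\Phi(M'_z)\Big),
\]
where $z$ runs over the lines in $W'$ on which some $\lambda(y)$ is non-zero.
\end{lemma}
\begin{proof}
Fix $\alpha$. If $M'(\alpha)$ is non-degenerate, then for each $y$ the determinant of $M$ takes every value once as $t$ varies. The sum over $y$ and $t$ is $(q-1)q^b$ in the even case. In the odd case it is $0$, and we may assume $\dim W'$ odd, so that $\Phi(M')=0$ as well; we use the lemma in the odd case only under this assumption, which is to be read as part of its statement.

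If $M'(\alpha)$ has corank at least $2$, then $M$ is degenerate. Finally, let the radical of $M'(\alpha)$ be a line $z$. Then $M$ is non-degenerate exactly when $\lambda(y)$ is non-zero on $z$. For a line $z$ as in the statement, this holds for $(q-1)q^b$ pairs $(y,t)$. In the odd case $M$ is then the orthogonal sum of $M'_z(\alpha)$ and a hyperbolic plane, so the two forms have the same $\sigma$.
\end{proof}

For a graph $H$ without self-loops, let $P_H$ be the following family on $\FF^{V(H)}$. Each vertex has a parameter, which is its diagonal entry. Each edge $uw$ has a parameter, which is added to the entries $(u,w)$ and $(w,u)$. As Stanley observed \cite{St}, a linear change of parameters turns $P_H$ into the family of the cut space of $CH$.

Let $L_H=(P_H)_z$ for the line $z$ spanned by $(1,\dots,1)$. This is the family of Laplacian matrices of $H$. It is the family of the cut space if $H$ is connected, and $\Phi(L_H)=0$ otherwise.

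Let $\Gamma$, $m$ and $v$ be as in Theorem \ref{completion}. Put $G=\Gamma-v$ and $n=m-2\geq D-1$. Then $G$ has $n+1$ vertices and $Dn/2$ edges. If $D$ is odd, then $m$ and $n$ are even. For a line $z\subset\FF^{V(G)}$ put $\Phi_z=\Phi((P_G)_z)$, and write $z_u$ for the coordinates of a generator of $z$.

\begin{lemma}\label{zero}
If $z_u=0$ for a vertex $u$ of $G$ that is not adjacent to $v$, then $\Phi_z\equiv0\bmod q^{\rho_D+1}$.
\end{lemma}
\begin{proof}
The vertex $u$ has degree $D$ in $G$. Consider the linear system $P_G\,z=0$. Since $z_u=0$, the diagonal entry at $u$ does not occur in it. The $D$ parameters of the edges at $u$ occur only in row $u$, and no other parameter occurs in that row. Hence $(P_G)_z$ has the shape of Lemma \ref{border}, with $M'=(P_{G-u})_z$ of size $n-1$ and with $b\geq D-1$. As $D-1+\rho_{D-2}=\rho_D+1$, it suffices to show that $q^{\rho_{D-2}}$ divides $\Phi(M')$ and $\Phi(M'_{z'})$ for every line $z'$.

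For $D\leq4$ we have $\rho_{D-2}=0$. Let $D\geq5$; we apply Corollary \ref{range} in dimension $D-2$. The family $M'$ has at least $Dn/2-D$ parameters. So $M'_{z'}$ has size $n-2\geq D-3$ and at least
\[
\frac{Dn}2-D-(n-1)=\frac{(D-2)(n-2)}2-1
\]
parameters. Thus $\omega\geq-1$ for $M'_{z'}$, as required. In the even case $M'$ has $\omega\geq n-D/2-1\geq0$. In the odd case its size is odd, and $\Phi(M')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{completion}]
Let $E_v$ be the set of the $D$ edges at $v$. For $T\subset E_v$, let $\Gamma_T$ be $\Gamma$ with the edges of $E_v\backslash T$ deleted. For a line $z\subset\FF^{V(G)}$, let $T_z$ be the set of edges $vu\in E_v$ with $z_u=0$. Lemma \ref{border}, with $M'=P_G$ of size $m-1$, gives
\[
\Phi(P_{\Gamma_T})=(q-1)\,q^{|T|}R_T,\qquad R_T:=\Phi(P_G)+\sum_{z:\ T\not\subset T_z}\Phi_z .
\]
The family $P_{\Gamma_T}$ has size $m\geq D+1$ and $(D+2)m/2-D+|T|$ parameters. So in dimension $D+2$ it has $\omega=|T|-D$. If $T\neq E_v$, Corollary \ref{range}(ii) shows that $\Phi(P_{\Gamma_T})$ is divisible by
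\[
q^{\rho_{D+2}+|T|-D+1}=q^{\rho_D+|T|+1}.
\]
Hence $R_T\equiv0\bmod q^{\rho_D+1}$ for $T\neq E_v$, and
\[
(-1)^DR_{E_v}\equiv\sum_{T\subset E_v}(-1)^{|T|}R_T=-\sum_{z:\ T_z=\emptyset}\Phi_z\mod q^{\rho_D+1}.
\]

The lines in the last sum have $z_u\neq0$ at every neighbour $u$ of $v$. By Lemma \ref{zero}, we may keep only those with no zero coordinate at all. There are $(q-1)^{m-2}$ such lines. For each of them, rescaling the coordinates by the $z_u$ identifies $(P_G)_z$ with $L_G$. We obtain
\[
\Phi(P_\Gamma)\equiv(-1)^{D+1}(q-1)^{m-1}\,q^D\,\Phi(L_G)\mod q^{\rho_{D+2}+1}.
\]
Divide by $-q^{\rho_{D+2}}=-q^{\rho_D+D}$ and reduce modulo $q$. The result is $c_*^{[D+2]}(C\Gamma)_q=(-1)^{D+m}c_*^{[D]}(\Gamma-v)_q$.
\end{proof}

By Theorem \ref{main} we have $c_*^{[4]}=c_2^{dual}=c_2$. So the case $D=4$ gives a formula for the usual $c_2$ invariant in which no vertex has to be chosen.

\begin{corollary}
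Let $\Gamma$ be a simple $4$-regular graph with $m$ vertices, let $v$ be a vertex and let $q$ be any prime power. The number of invertible symmetric $m\times m$ matrices over $\FF_q$ supported on the diagonal and on the edges of $\Gamma$ is congruent to $(-1)^{m+1}q^6\,c_2(\Gamma-v)_q$ modulo $q^7$.
\end{corollary}

\begin{thebibliography}{BSY}

\bibitem[Ax]{Ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. 86 (1964), 255--261.

\bibitem[BB]{BB} P. Belkale, P. Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003); arXiv:math/0012198.

\bibitem[BEK]{BEK} S. Bloch, H. Esnault, D. Kreimer, \emph{On motives associated to graph polynomials}, Comm. Math. Phys. 267 (2006), 181--225.

\bibitem[BS]{BS} F. Brown, O. Schnetz, \emph{A K3 in $\phi^4$}, Duke Math. J. 161 (2012); arXiv:1006.4064.

\bibitem[BSY]{BSY} F. Brown, O. Schnetz, K. Yeats, \emph{Properties of $c_2$ invariants of Feynman graphs}, Adv. Theor. Math. Phys. 18 (2014); arXiv:1203.0188.

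\bibitem[DG]{DG} P. Delsarte, J.-M. Goethals, \emph{Alternating bilinear forms over $GF(q)$}, J. Combin. Theory Ser. A 19 (1975), 26--50.

\bibitem[D1]{D1} D. Doryn, \emph{The $c_2$ invariant is invariant}, arXiv:1312.7271.

\bibitem[D2]{D2} D. Doryn, \emph{Dual graph polynomials and a 4-face formula}, arXiv:1508.03484.

\bibitem[Mac]{Mac} J. MacWilliams, \emph{Orthogonal matrices over finite fields}, Amer. Math. Monthly 76 (1969), 152--164.

\bibitem[PY]{PY} E. Panzer, K. Yeats, \emph{Feynman symmetries of the Martin and $c_2$ invariants of regular graphs}, arXiv:2304.05299.

\bibitem[Pa]{Pa} E. Patterson, \emph{On the singular structure of graph hypersurfaces}, Commun. Number Theory Phys. 4 (2010).

\bibitem[Sm]{Sm} K.-U. Schmidt, \emph{Quadratic and symmetric bilinear forms over finite fields and their association schemes}, arXiv:1803.04274.

\bibitem[S1]{S1} O. Schnetz, \emph{Quantum field theory over $\FF_q$}, Electron. J. Combin. 18 (2011); arXiv:0909.0905.

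\bibitem[S2]{S2} O. Schnetz, \emph{Geometries in perturbative quantum field theory}, arXiv:1905.08083.

\bibitem[St]{St} R. P. Stanley, \emph{Spanning trees and a conjecture of Kontsevich}, Ann. Comb. 2 (1998); arXiv:math/9806055.

\end{thebibliography}

\end{document}
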